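\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}
\title{Outer Billiards, the Octagon, and a Two-Letter Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\par\medskip}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\bo{\bar\omega}

\begin{document}
\maketitle

\section{Introduction}

Outer billiards goes back to a 1959 lecture of B. H. Neumann [{\bf N\/}],
and it became well known after J. Moser [{\bf M\/}] proposed it as a crude
analogue of planetary motion. One fixes a convex polygon $P$ and moves a
point outside $P$ by reflecting it through the vertex where its right-hand
line of support touches $P$. Far from $P$, the square of this map carries
points around $P$ in long straight runs. The {\it pinwheel map\/} records
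the effect of one circuit, and the {\it arithmetic graph\/} is a lattice
path that keeps a signed count of the vertices used. R. Schwartz used
graphs of this kind to produce unbounded orbits for kites [{\bf S1\/}].

In [{\bf S2\/}] Schwartz takes $P$ to be the regular octagon. The periods
of the pinwheel map are then powers of $3$, and the graph has two
interesting planar projections, $\pi_2$ and $\pi_3$. His Main Theorem
describes the graph of an orbit of period $3^k$, for $k$ large and odd.

\begin{itemize}
\item After rescaling, the $\pi_3$ projection approaches a fractal Jordan
curve, {\it the snowflake\/}.
\item After rescaling, the $\pi_2$ projection approaches a relative of the
Sierpinski carpet, {\it the carpet\/}.
\item The correspondence between the two projections approaches a
canonical map from the snowflake onto the carpet.
\end{itemize}

The proof in [{\bf S2\/}] is the only one we know of. It passes through a
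$22$-piece polygon exchange, a substitution on $44$ letters, and a fixed
point of a renormalization operator. It ends with a computer-assisted
matching of patterns, which needs a hidden symmetry of each fractal.

The purpose of this paper is to give a short proof that can be checked by
hand. The pinwheel map has an eighth root, whose orbits are coded by the
substitution
$$\sigma(a)=aba; \hskip 30 pt \sigma(b)=aaa.$$
The words $W_k=\sigma^k(a)$ satisfy
\begin{equation}
\label{five}
W_{k+2}=W_{k+1}\,W_k\,W_k\,W_k\,W_{k+1}.
\end{equation}
Each of Schwartz's fractals is defined by a rule that replaces one shape
by five. We will see that both rules are Equation \ref{five}, with $a$ and
$b$ read as isometries of the plane, and that the same isometries draw the
two projections of the graph. So there are no patterns left to match.

The dynamical system behind $\sigma$ is not new. It is the quotient by
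$\pm1$ of a torus map for which Adler, Kitchens and Tresser [{\bf AKT\/}]
found the periodic octagons and a constant-length substitution; see also
[{\bf KLV\/}]. It appears with its renormalization in [{\bf S2\/}, \S 6],
as a toy model which the formal proof there does not use. Hughes
[{\bf H\/}] discusses the connection between such torus maps and outer
billiards. Tabachnikov [{\bf T\/}], Bedaride and Cassaigne [{\bf BC\/}],
and Rukhovich [{\bf R\/}] study regular polygons by renormalization, the
last of these treating the octagon. Drawing fractal curves from a
substitution is the method of Dekking [{\bf D\/}]; compare [{\bf Z\/}].
From [{\bf S2\/}] we also borrow the idea of viewing $\pi_3$ as a Galois
conjugate, and the idea of comparing the graph with exactly self-similar
polygons. Our contribution is to show that the toy model determines the
whole graph, and to identify the subdivision rules with Equation
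\ref{five}. We do not rely on any result from these papers.

The argument covers all periodic points in the pinwheel strip, including
those for which [{\bf S2\/}] reports only experimental evidence. It also
shows that the statement printed in [{\bf S2\/}] needs some corrections of
normalization, which we list in \S \ref{result}.

The paper is arranged as follows.
\begin{itemize}
\item {\bf The Graph:\/} \S \ref{graph} recalls the definitions.
\item {\bf The Fractals:\/} \S \ref{fractals} defines the snowflake and
the carpet and parametrizes them by means of $\sigma$.
\item {\bf The Theorem:\/} \S \ref{result} states the Main Theorem.
\item {\bf The Dynamics:\/} \S \ref{dynamics} shows that $\sigma$ codes
the periodic orbits.
\item {\bf The Limit:\/} \S \ref{limit} reads the graph from the coding
and takes the limit.
\end{itemize}

\section{The Pinwheel Map and its Graph}
\label{graph}

We identify the plane with $\C$, and write $[z_1,\ldots,z_n]$ for the
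polygon with the listed vertices. Throughout,
$$\omega=e^{2\pi i/8}; \hskip 20 pt s=1+\sqrt2; \hskip 20 pt u=s+i;
\hskip 20 pt h(z)={\rm Im}\,z-({\rm Re}\,z)/s.$$
Note that $\bo u=\bar u=u-2i$ and $1+\omega+\bo=s$, and that $h(u)=0$. Let
$P$ be the closed octagon with vertices $\omega^j$. We have $h=1$ on the
side $[\omega^2,\omega^3]$ and $h=-1$ on the opposite side.

Let $e_0,\ldots,e_7$ be the standard basis of $\R^8$, and define linear
maps $\pi_m:\R^8\to\C$ by $\pi_m(e_j)=\omega^{mj}$. The first two pinwheel
strips and their lifted vectors are
$$\Sigma_0=\{-3<h<1\}, \quad \widetilde V_0=2(e_2-e_6); \hskip 20 pt
\Sigma_1=\{-1<h<3\}, \quad \widetilde V_1=2(e_3-e_6).$$
In general $\Sigma_{j+2}=\omega\Sigma_j$, and $\widetilde V_{j+2}$ comes
from $\widetilde V_j$ by raising the subscripts of the basis vectors by
$1$ mod $8$. Put $V_j=\pi_1(\widetilde V_j)$, so that
$$V_0=4i; \hskip 30 pt V_1=2i(1+\omega); \hskip 30 pt V_{j+2}=\omega V_j.$$
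The {\it strip map\/} $f_j$ adds to a point the integer multiple of $V_j$
that puts it in $\Sigma_j$. It is undefined if there is no such multiple.
The {\it pinwheel map\/} is
$$\Phi=f_{16}\circ\cdots\circ f_1:\Sigma_0\to\Sigma_0.$$

Let $x$ be a periodic point of $\Phi$, with least period $n$. Apply
$f_1,f_2,f_3,\ldots$ to $x$ in turn, and let $\mu_jV_j$ be the vector
added by $f_j$. The {\it arithmetic graph\/} of $x$ is the polygonal path
$A$ with vertices
$$\alpha_l=\sum_{j=1}^{16l}\mu_j\widetilde V_j\in\Z^8; \hskip 30 pt
l=0,\ldots,n.$$
Thus $\pi_1(\alpha_l)=\Phi^l(x)-x$. We parametrize $A$ by $[0,1]$,
affinely on each edge, with $A(l/n)=\alpha_l$.

\section{The Two Fractals}
\label{fractals}

The subscript $m=3$ refers to the snowflake and $m=2$ to the carpet. We
drop it when an argument applies to both. The scale factors are $s_3=s$
and $s_2=\sqrt3$.

\subsection{The Subdivision Rules}
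\label{rules}

Our {\it shapes\/} are right isosceles triangles, together with the
parallelograms and trapezoids similar to those below. A shape has two
{\it ends\/}: the endpoints of the hypotenuse, of the long diagonal, or of
the long side, respectively. One end is the {\it start\/}, and we list it
first. A rule replaces a shape by five {\it children\/}, each starting
where the previous one finishes. We give each rule for one model and
transport it by similarities.

\medskip\noindent
{\bf The snowflake:\/} The children of $[0,s^2,s^2(1+i)/2]$ have as their
hypotenuses the vectors
$$s\omega,\quad \omega,\quad 1,\quad \bo,\quad s\bo,$$
laid end to end from $0$ to $s^2$. The first and last children lie to the
right of this path and the other three lie to the left. The {\it seed\/}
consists of $8$ triangles erected outward on the sides of a regular
octagon, beginning with $Z_1=[0,s\omega,s/\sqrt2]$.

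\medskip\noindent
{\bf The carpet:\/} Abbreviate $x+iy$ by the pair of digits $xy$. The
rules for the parallelogram and the trapezoid are
\begin{align*}
[00,30,63,33]\ \to\ &[00,30,21,11],\ [30,31,22,21],\ [22,32,41,31],\\
&[41,42,33,32],\ [33,63,52,42];\\
[00,90,63,33]\ \to\ &[00,30,63,33],\ [63,60,51,52],\ [60,30,41,51],\\
&[30,33,42,41],\ [33,63,90,60].
\end{align*}
The {\it seed\/} consists of $8$ trapezoids erected inward on the sides of
the square $[00,30,33,03]$. It goes twice around, beginning with
$Z_1=[00,30,21,11]$.

\begin{center}
\begin{tikzpicture}[scale=.52]
\draw[dashed] (0,0)--(5.828,0)--(2.914,2.914)--cycle;
\filldraw[fill=gray!30] (0,0)--(1.707,1.707)--(1.707,0)--cycle
(1.707,1.707)--(2.414,2.414)--(1.707,2.414)--cycle
(2.414,2.414)--(3.414,2.414)--(2.914,2.914)--cycle
(3.414,2.414)--(4.121,1.707)--(4.121,2.414)--cycle
(4.121,1.707)--(5.828,0)--(4.121,0)--cycle;
\begin{scope}[xshift=7.2cm]
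\draw[dashed] (0,0)--(3,0)--(6,3)--(3,3)--cycle;
\filldraw[fill=gray!50] (0,0)--(3,0)--(2,1)--(1,1)--cycle
(3,3)--(6,3)--(5,2)--(4,2)--cycle;
\filldraw[fill=gray!15] (3,0)--(3,1)--(2,2)--(2,1)--cycle
(2,2)--(3,2)--(4,1)--(3,1)--cycle (4,1)--(4,2)--(3,3)--(3,2)--cycle;
\end{scope}
\begin{scope}[xshift=13.6cm]
\filldraw[fill=gray!15] (0,0)--(3,0)--(6,3)--(3,3)--cycle;
\filldraw[fill=gray!15] (3,3)--(6,3)--(9,0)--(6,0)--cycle;
\filldraw[fill=gray!50] (6,3)--(6,0)--(5,1)--(5,2)--cycle
(6,0)--(3,0)--(4,1)--(5,1)--cycle (3,0)--(3,3)--(4,2)--(4,1)--cycle;
\end{scope}
\end{tikzpicture}

{\bf Figure 3.1:\/} The three rules. In the last one the children overlap.
\end{center}

Subdividing every shape of the seed $n$ times gives a cyclic list
$I_m(n)$. We will show that the unions of these lists have a Hausdorff
limit. The fractal $I_m$ is the image of this limit under the similarity
$$J_3(z)=(\omega-1)(z-s/\sqrt2); \hskip 30 pt J_2(z)=(i-1)(\bar z-3/2).$$
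These maps put the fractals in the positions specified in [{\bf S2\/}].
The first triangle of the seed goes to $[(1-is)/2,\,(-s-i)/2,\,0]$. The
square goes to the square with center $(3+3i)/2$ and a corner at
$(-3+3i)/2$.

Each rule commutes with the symmetry that exchanges the ends of its model,
except that the list is reversed. Hence $I_2$ has all eight symmetries of
its square.

\medskip\noindent
{\bf Remark:\/} In [{\bf S2\/}, \S 4] the rules are specified by pictures.
We reconstructed the coordinates above from the accompanying text, which
gives the sizes and order of the children, their overlaps, and their
shared points.

\subsection{Words as Isometries}

To each word $w$ in $a,b$ we assign an isometry $\rho(w)$, with
$\rho(vw)=\rho(v)\circ\rho(w)$. The first two rows of the following table
define $\rho$, and each later row is a product of three earlier entries.
$$\begin{array}{c|c|c}
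w & \rho_3(w)(z) & \rho_2(w)(z)\\ \hline
a & 1+\bo z & 2+i-i\bar z\\
b & i+\omega^3z & i-iz\\
\sigma(a) & s\omega+\omega z & 3+iz\\
\sigma(b) & s\bo+\bo^3z & 3-i\bar z\\
\sigma^2(a) & s^2+\bo z & 6+3i-i\bar z\\
\sigma^2(b) & s^2i+\omega^3z & 3i-iz
\end{array}$$
Let $\lambda$ denote multiplication by $s_m^2$. Comparing the last two
rows with the first two, we get
\begin{equation}
\label{scale}
\rho(\sigma^2w)=\lambda\,\rho(w)\,\lambda^{-1}
\end{equation}
for every word $w$.

Let $Z_0$ be $[0,1,(1+i)/2]$ for the snowflake and $[00,10,21,11]$ for the
carpet. Put $g_0=\rho(a)$ and $g_1=\rho(aba)$, and extend to all
$l\in\Z$ by
$$Z_{l+2}=\lambda Z_l; \hskip 30 pt g_{l+2}=\lambda g_l\lambda^{-1}.$$
Then $g_l=\rho(W_l)$ for $l\geq0$, and $Z_l$ runs from $0$ to $g_l(0)$.
The map $g_1$ is a rotation through $\pi/4$ or $\pi/2$, and the seed is
the list $g_1^jZ_1$, for $j=0,\ldots,7$. Here is the geometric form of
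Equation \ref{five}.

\begin{lemma}
\label{children}
The children of $Z_{l+2}$ are
$$Z_{l+1},\quad g_{l+1}Z_l,\quad g_{l+1}g_lZ_l,\quad g_{l+1}g_l^2Z_l,
\quad g_{l+1}g_l^3Z_{l+1}.$$
\end{lemma}

\startproof
By scaling we may take $l=0$ or $l=1$. For the snowflake with $l=0$, the
five listed triangles lie end to end, and the four isometries have linear
parts $\omega,1,\bo,\bo^2$. Since $Z_0$ lies to the left of its hypotenuse
$1$, and $Z_1$ lies to the right of its hypotenuse $s\omega$, we get the
stated rule. The case $l=1$ follows because $z\mapsto s\omega\bar z$
carries $Z_l$ to $Z_{l+1}$ and conjugates $g_l$ to $g_{l+1}$.

For the carpet the four isometries are
$$\begin{array}{lllll}
l=0:\quad & 3+iz, & 2+2i+\bar z, & 4+i+iz, & 3+3i+\bar z;\\
l=1: & 6+3i-i\bar z, & 6-\bar z, & 3+i\bar z, & 3+3i+\bar z.
\end{array}$$
They produce the two lists in \S \ref{rules}, vertex by vertex.
\endproof

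\subsection{The Parametrization}

Let $W_{k,j}$ be the word formed by the first $j$ letters of
$W_kW_kW_k\cdots$. For odd $k$, the isometry $\rho(W_k)$ is conjugate to
$g_1$, and so
\begin{equation}
\label{closed}
\rho(W_k)^8={\rm identity}.
\end{equation}
All implied constants below are absolute.

\begin{lemma}
\label{curve}
There is a continuous loop $c=c_m:\R/\Z\to\C$ such that
$$c\Big(\frac{j}{8\cdot3^k}\Big)=s_m^{1-k}\rho(W_{k,j})(0)$$
for all odd $k\geq1$ and all $j\geq0$. It satisfies $c(t+1/8)=g_1c(t)$,
and $c(t)-c(t')=O(s_m^{-k})$ when $|t-t'|\leq3^{-k}$.
\end{lemma}

\startproof
For fixed $k$, let $c^k$ be the piecewise affine path with the displayed
values. It is a loop by Equation \ref{closed}, and its edges have length
at most $\sqrt5\,s_m^{1-k}$. Since $\sigma^2(W_{k,j})=W_{k+2,9j}$,
Equation \ref{scale} says that $c^{k+2}$ agrees with $c^k$ at the vertices
of $c^k$. Hence $c^{k+2}-c^k=O(s_m^{-k})$. So the $c^k$ converge to a loop
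$c$ that has the displayed values and satisfies $c-c^k=O(s_m^{-k})$. This
also gives the last claim. Finally, $W_{k,j+3^k}=W_kW_{k,j}$ gives
$c^k(t+1/8)=g_1c^k(t)$.
\endproof

Give the seed shape $g_1^jZ_1$ the interval $[j/8,(j+1)/8]$. Whenever a
shape is subdivided, share its interval among the children in the
proportions $3:1:1:1:3$. Corresponding shapes of $I_3(n)$ and $I_2(n)$
receive the same interval.

\begin{lemma}
\label{start}
A shape with interval $[t,t']$ starts at $c(t)$.
\end{lemma}

\startproof
We claim that the shape can be written as $gZ_l$ so that the following
holds for every large odd $k=2n+1$. When the letters of $W_k^8$ are spread
evenly over $[0,1]$, those in $[t,t']$ spell $W_{l+2n}$, and the word $v$
preceding them satisfies $\rho(v)=\lambda^ng\lambda^{-n}$. This is true
for the seed. It passes from a shape to its children by Equation
\ref{five} and Lemma \ref{children}. Now Lemma \ref{curve} gives
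$c(t)=\lambda^{-n}\rho(v)(0)=g(0)$.
\endproof

The shapes of $I_m(n)$ and their intervals become uniformly small as
$n\to\infty$. Therefore the unions converge to $c_m(\R/\Z)$. The same
holds for any order of subdivision that makes all the shapes small, such
as the alternating order used for the carpet in [{\bf S2\/}]. Setting
$\gamma_m=J_m\circ c_m$, we have
\begin{equation}
\label{image}
I_m=\gamma_m(\R/\Z); \hskip 30 pt \gamma_m(1/16)=0.
\end{equation}
For the second equation, note that a triangle shares its right-angled
vertex with its middle child, and a trapezoid shares the midpoint of its
long side with its middle child. So the successive middle children of
$Z_1$ shrink to $J_m^{-1}(0)$, while their intervals shrink to $1/16$.

\subsection{The Canonical Map}

\begin{lemma}
\label{embed}
The loop $\gamma_3$ is injective.
\end{lemma}

\startproof
To each triangle attach the closed disk that is centered at its incenter
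and has the two ends on its boundary. Put $r=|1+i/s|/2=0.541\ldots$, and
move the origin to the incenter of $Z_2$. The disk $D$ of $Z_2$ has radius
$s^2r$, and the disks of its children are as follows.
$$\begin{array}{c|ccccc}
 & D_1&D_2&D_3&D_4&D_5\\ \hline
{\rm center} & -1-\omega & -1+i & \sqrt2\,i & 1+i & 1+\bo\\
{\rm radius} & sr & r & r & r & sr
\end{array}$$
We have $|1+\omega|=|i+\omega|=(s+1)r=(s^2-s)r$. Hence consecutive disks
are externally tangent, and $D_1,D_5$ are internally tangent to $D$. The
other three lie in the interior of $D$, as $\sqrt2+r<s^2r$. Up to
symmetry, the nonconsecutive pairs are $(1,3)$, $(1,4)$, $(1,5)$, $(2,4)$.
Their centers are more than $2.7$, $3.1$, $3.4$, $1.9$ apart, while their
radii sum to less than $1.9$, $1.9$, $2.7$, $1.1$. So these pairs are
disjoint.

The disks of the seed are centered at the vertices of a regular octagon,
and neighbors are situated like $D_2$ and $D_3$. So only neighbors meet.
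Each tangency we have mentioned occurs at the end common to the two
triangles.

By induction, two disks of $I_3(n)$ meet only if their triangles are
consecutive, and then only at the common end. Indeed, if the triangles
have different parents, a common point must be the end shared by the
parents, and this point lies in the disk of just one child of each parent.

By Lemma \ref{start} and the nesting of the disks, the disk of a triangle
contains $c_3(t)$ for a dense set of $t$ in its interval, and hence for
all such $t$. If $c_3(t)=c_3(t')$, then $t$ and $t'$ lie in equal or
consecutive intervals at every stage. Thus $t=t'$.
\endproof

We now have a continuous surjection
$$\phi=\gamma_2\circ\gamma_3^{-1}:I_3\to I_2.$$
If a sequence of triangles, placed by $J_3$, shrinks to $\gamma_3(t)$,
then their intervals shrink to $t$, by Lemmas \ref{start} and \ref{embed}.
So the corresponding quadrilaterals, placed by $J_2$, shrink to
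$\gamma_2(t)$. That is, $\phi$ is the canonical surjection of
[{\bf S2\/}, \S 4.6].

\section{The Main Result}
\label{result}

Let $\Sigma_0^1$ be the part of $\Sigma_0$ where ${\rm Re}\,z>s$. The
following lemma is proved in \S \ref{periods}.

\begin{lemma}
\label{count}
Every periodic orbit of $\Phi$ has $3^k$ points for some $k\geq0$. If it
meets $\Sigma_0^1$, then it lies in $\Sigma_0^1$.
\end{lemma}

We write $|x|=k$ when $x$ has least period $3^k$. Call a sequence
$\{x_n\}$ of periodic points in $\Sigma_0$ {\it good\/} if the numbers
$|x_n|$ are odd and tend to $\infty$. An example is the sequence of
{\it standard points\/}
$$\xi_k=(3-s^{-k-1})\,u/2; \hskip 30 pt k=1,3,5,\ldots$$
We check in \S \ref{standard} that $|\xi_k|=k$.

\begin{theorem}[Main Theorem]
\label{main}
Let $A_n$ be the arithmetic graphs of a good sequence $\{x_n\}$. There are
dilations
$$S_{m,n}(z)=s_m^{1-|x_n|}z+\beta_{m,n}; \hskip 30 pt m=2,3$$
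and symmetries $F_n$ of $I_2$ with the following properties.
\begin{enumerate}
\item The polygons $\pi_2(A_n)$ and $\pi_3(A_n)$ are closed.
\item The sets $S_{m,n}\pi_m(A_n)$ have a Hausdorff limit $\Gamma_m$.
\item $\Gamma_3$ is the snowflake $I_3$.
\item $\Gamma_2$ is the carpet $I_2$.
\item Let $\phi_n$ be the correspondence taking $S_{3,n}\pi_3(p)$ to
$S_{2,n}\pi_2(p)$, for $p\in A_n$. Then $F_n^{-1}\circ\phi_n\to\phi$, in
the sense of Hausdorff convergence of graphs in $\C^2$.
\item For the standard points we can take $\beta_{m,n}=0$, with $F_n(z)=z$
when $|x_n|\equiv1$ and $F_n(z)=i\bar z$ when $|x_n|\equiv3$ mod $4$.
\end{enumerate}
\end{theorem}

\noindent
{\bf Remarks:\/} \newline
(i) In [{\bf S2\/}] a good sequence must also lie in $\Sigma_0^1$ and have
$|x_n|$ constant mod $4$. We need neither condition. \newline
(ii) The statement in [{\bf S2\/}] has no translations $\beta_{m,n}$ and
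has a single isometry $F$. The proof there treats one family of orbits,
whose role is played here by the standard points, and reduces the other
orbits to these up to isometry. Statement 6 recovers the exact positions
and the dependence on the class mod $4$. For arbitrary good sequences, the
translations and the dependence of $F_n$ on $n$ cannot be avoided. See
\S \ref{needed}. \newline
(iii) The scale factor is printed in [{\bf S2\/}] as $s_m^{-|x_n|}$. This
gives the limit $I_m/s_m$. The coordinates stated there for $I_2$ and
$I_3$ go with the factor $s_m^{1-|x_n|}$.

\section{The Dynamics on the Dart}
\label{dynamics}

\subsection{An Eighth Root of the Pinwheel Map}

Define $G:\Sigma_0\to\Sigma_0$ by $G(p)=\bo f_2(f_1(p))$. Since
$f_{j+2}(\omega p)=\omega f_j(p)$, we have
$$f_{2j}\circ\cdots\circ f_1=\omega^jG^j; \hskip 30 pt \Phi=G^8.$$

Let $Q$ be the open rhombus given by $|h(z)|<1$ and $|h(\omega z)|<1$. Its
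vertices are $\pm s$ and $\pm i$, and its sides are the vectors $u$ and
$\bar u$. The rhombi
$$Q+Nu-2i\epsilon; \hskip 30 pt N\in\Z,\quad \epsilon\in\{0,1\}$$
tile $\Sigma_0$. Their edges lie where $h(z)$ or $h(\omega z)$ is an odd
integer. Periodic orbits avoid these edges: $f_1$ is undefined on the
first kind, and the image of $G$ misses the second kind because
$h(V_1)=h(V_2)=4$ gives $h(\omega G(p))\equiv h(p)$ mod $4$.

\begin{lemma}
\label{root}
Let $p=z+Nu-2i\epsilon$ with $z\in Q$. Then $f_1(p)=p+\epsilon V_1$. If
$h(\bo z)$ is an odd integer, then $G^2(p)$ is undefined. Otherwise there
is a unique integer $d$ with $z'=\bo(z-du)\in Q$, and
$G(p)=z'+N'u-2i\epsilon'$, where
$$N'=N+d; \hskip 30 pt \epsilon'\equiv\epsilon+N'\ \ {\rm mod}\ 2.$$
\end{lemma}

\startproof
Since $h(p+\epsilon V_1)=h(z)+2\epsilon\in(-1,3)$, we have
$f_1(p)=p+\epsilon V_1=z+Nu+2i\omega\epsilon$. So $G(p)$ is the point of
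$\Sigma_0$ that is congruent, modulo $\bo V_2=4i$, to
$$\bo z+N\bar u+2i\epsilon=z'+(N+d)u-2i(N+d-\epsilon).$$
This identity holds for any integer $d$. It remains to note that
$h(\omega z')=h(z)$ and $h(z')=h(\bo z)+2d$.
\endproof

\subsection{The Dart}

The octagon $P$ is inscribed in $Q$. If $z\in P$ in Lemma \ref{root}, then
$d=0$ and $z'=\bo z\in P$. Eight such steps restore $z$, $N$ and
$\epsilon$, so a periodic point of this kind is fixed by $\Phi$. We set
these points aside.

The set $Q-P$ is the union of $X$ and $-X$, where $X$ is the open
{\it dart\/} $[s,\omega,1,\bo]$. The function $h(\bo z)$ equals $-1$ at
$\bo$, $1$ and $u/2$. It equals $-s$ at $s$ and $-1/s$ at $\omega$. Hence
the segment from $1$ to $u/2$, which we call the {\it cut\/}, divides $X$
into two open triangles
$$X_a=[\bo,u/2,s], \quad {\rm where}\ d=1; \hskip 25 pt
X_b=[1,u/2,\omega], \quad {\rm where}\ d=0.$$
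The rotations
$$R_a(y)=-\bo(y-u)=\sqrt2+\omega^3(y-\sqrt2); \hskip 30 pt R_b(y)=\bo y$$
carry $X_a$ and $X_b$, respectively, to their mirror images in the real
axis. Together they define a map $T:X_a\cup X_b\to X$. The
{\it itinerary\/} of $y$ is the sequence of letters that records which
triangle contains $y,Ty,T^2y,\ldots$

Write $z=\delta y$, with $y\in X$ and $\delta=\pm1$. Lemma \ref{root} says
that $z'=\delta'\,Ty$, where
\begin{equation}
\label{signs}
(\delta',d)=(-\delta,\delta)\ \ {\rm if}\ y\in X_a; \hskip 30 pt
(\delta',d)=(\delta,0)\ \ {\rm if}\ y\in X_b.
\end{equation}
In particular, $2N+\delta$ is constant along an orbit.

\begin{center}
\begin{tikzpicture}[scale=3]
\draw (2.414,0)--(.707,.707)--(1,0)--(.707,-.707)--cycle;
\filldraw[fill=gray!25] (1.828,0)--(1.707,.293)--(1.414,.414)--(1.121,.293)
--(1,0)--(1.121,-.293)--(1.414,-.414)--(1.707,-.293)--cycle;
\draw[dashed,thick] (1,0)--(1.207,.5);
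\node at (1.414,0) {$O$}; \node at (2.02,0) {$Y_0$};
\node at (.98,.44) {$Y_1$}; \node at (1.02,-.44) {$Y_{-1}$};
\node[right] at (2.414,0) {$s$}; \node[left] at (1,0) {$1$};
\node[left] at (.707,.707) {$\omega$}; \node[left] at (.707,-.707) {$\bo$};
\node[above right] at (1.18,.49) {$u/2$};
\end{tikzpicture}

{\bf Figure 5.1:\/} The dart. The cut is dashed.
\end{center}

\subsection{Renormalization}

Let $\theta(y)=\sqrt2+\bar y/s$. The octagon $O=\theta(P)$ has vertices
$o_j=\sqrt2+\omega^j/s$, and $R_a$ preserves it, with $R_a(o_j)=o_{j+3}$.
Also $R_a(\bo)=s$ and $R_a(s)=\omega$. So the open darts
$Y_j=R_a^j\theta(X)$ are
$$Y_0=[s,o_7,o_0,o_1]; \hskip 15 pt Y_1=[\omega,o_2,o_3,o_4];
\hskip 15 pt Y_{-1}=[\bo,o_4,o_5,o_6].$$
We have $o_4=1$, while $o_1,o_2\in[s,\omega]$ and $o_6,o_7\in[s,\bo]$.
Thus $X-O$ is the disjoint union of $Y_0,Y_1,Y_{-1}$, as in Figure 5.1.

\begin{lemma}
\label{renorm}
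For $y\in X_a\cup X_b$, the points $\theta y,T\theta y,T^2\theta y$ lie in
$Y_0,Y_1,Y_{-1}$ respectively. Their letters spell the image under
$\sigma$ of the letter of $y$, and $T^3\theta y=\theta Ty$. For $y$ on the
cut, $T^2\theta y$ is undefined.
\end{lemma}

\startproof
The map $R_a\theta$ sends $\bo,u/2,s$ to $1,u/2,\omega$. So it carries
$X_a$ onto $X_b$, and it carries the cut into itself. The open sets $Y_0$,
$Y_{-1}$ and $R_a\theta(X_b)$ are disjoint from $R_a\theta(X_a)=X_b$, and
therefore lie in $X_a$. The lemma now follows from the identities
$$R_bR_a\theta=R_a^{-1}\theta R_a; \hskip 30 pt
R_aR_a\theta=R_a^{-1}\theta R_b.$$
In each identity the two sides have the same linear part and agree at one
point. In the first, both sides send $s$ to $1$. In the second, both send
$0$ to $\sqrt2$.
\endproof

\begin{lemma}
\label{code}
A periodic point of $T$ has least period $3^k$ or $8\cdot3^k$ for some
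$k\geq0$. Its itinerary is $W_kW_kW_k\cdots$ with a prefix removed.
\end{lemma}

\startproof
The octagon $O$ misses $X_b\subset Y_1$. So an orbit that meets $O$ stays
in $O$ and is an orbit of $R_a$. This is the case $k=0$. By Lemma
\ref{renorm}, any other periodic orbit cycles through $Y_0,Y_1,Y_{-1}$,
and contains a point $\theta y$, where $y$ is periodic with one third the
period. The itinerary of $\theta y$ is the image under $\sigma$ of the
itinerary of $y$. Now use induction on the period.
\endproof

\subsection{Proof of Lemma \ref{count}}
\label{periods}

Let $x=\delta y+Nu-2i\epsilon$ with $y\in X$. If $\Phi^n(x)=x$, then
$T^{8n}y=y$. So $y$ is periodic, and $3^k$ divides $n$, with $k$ as in
Lemma \ref{code}.

Conversely, suppose that $y$ is periodic, with this value of $k$. The
itinerary repeats after $3^k$ steps. Hence $\delta$ and $N$ repeat after
$2\cdot3^k$ steps, by Equation \ref{signs}, and then $\epsilon$ repeats
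after $4\cdot3^k$ steps, by Lemma \ref{root}. Since $y$ repeats after
$8\cdot3^k$ steps, $\Phi^{3^k}(x)=x$. Thus the least period of $x$ is
$3^k$.

Finally, $0<{\rm Re}\,y<s$. So $x\in\Sigma_0^1$ exactly when the invariant
$2N+\delta$ is at least $3$.
\endproof

\section{Proof of the Main Theorem}
\label{limit}

\subsection{Reading the Graph from the Itinerary}

Let $x$ be a periodic point with $|x|\geq1$, and write
$$G^j(x)=z_j+N_ju-2i\epsilon_j; \hskip 30 pt z_j\in\delta_jX; \hskip 30 pt
d_j=N_{j+1}-N_j.$$
Let $\ell_0\ell_1\ell_2\cdots$ be the itinerary of $\delta_0z_0$, and let
$w_n=\ell_0\cdots\ell_{n-1}$. Let $L(w)$ be the linear part of $\rho(w)$,
and let $\kappa$ be complex conjugation. We define a point $q$ and real
linear maps $U_j$ by
$$\begin{array}{lll}
m=3:\quad & q=(i-1/s)/2,\quad & U_j(z)=\delta_j\,\omega^{3j}(1-\bo)\,z;\\[2pt]
m=2: & q=1+i, & U_j(z)=(-1)^{N_j+\epsilon_j}\,i^j(1+i)\,\kappa^{N_j+1}(z).
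\end{array}$$

\begin{lemma}
\label{read}
For $m=2,3$ we have
$$\pi_m(\alpha_l)=U_0\big(\rho(w_{8l})(q)-q\big)+E_l,$$
where $|E_l|<4$, and $E_l=0$ if $\Phi^l(x)=x$.
\end{lemma}

\startproof
We first check that $U_{j+1}=U_j\circ L(\ell_j)$. For $m=3$ this follows
from Equation \ref{signs}, as $L(a)=-\omega^3$ and $L(b)=\omega^3$. For
$m=2$ we have $L(\ell_j)=-i\kappa^{d_j}$ and $\kappa^{N+1}(-i)=(-1)^Ni$.
So
$$U_j\circ L(\ell_j)=(-1)^{\epsilon_j}\,i^{j+1}(1+i)\,\kappa^{N_{j+1}+1}.$$
This is $U_{j+1}$, because $\epsilon_j\equiv N_{j+1}+\epsilon_{j+1}$ mod
$2$. Hence $U_j=U_0\circ L(w_j)$, and telescoping gives
\begin{equation}
\label{sum}
U_0\big(\rho(w_{8l})(q)-q\big)=\sum_{j<8l}U_j\big(\rho(\ell_j)(q)-q\big).
\end{equation}

Suppose $m=2$. Both $\rho(a)$ and $\rho(b)$ move $q$ by $-i$, so the $j$th
term in Equation \ref{sum} is $(2\epsilon_j-1)(1-i)i^j$. The sum is
therefore $2(1-i)\sum\epsilon_ji^j$. This equals $\pi_2(\alpha_l)$,
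because
$$\pi_2(\widetilde V_{2j})=0; \hskip 25 pt
\pi_2(\widetilde V_{2j+1})=2(1-i)i^j; \hskip 25 pt \mu_{2j+1}=\epsilon_j.$$
The last equality is the first claim of Lemma \ref{root}.

Suppose $m=3$. Let $*$ be the automorphism of $\Z[\omega]$ with
$\omega^*=\omega^3$. Then $\pi_3=(\pi_1)^*$ on $\Z^8$, and
$u^*=1-\sqrt2-i=-\sqrt2(1-\bo)$. The map $\rho(a)$ moves $q$ by $\sqrt2$,
and $\rho(b)$ fixes $q$. So the $j$th term in Equation \ref{sum} is
$-u^*d_j\omega^{3j}$. On the other hand, Lemma \ref{root} gives
$\omega^{j+1}z_{j+1}-\omega^jz_j=-ud_j\omega^j$, and hence
$$\pi_1(\alpha_l)=G^{8l}(x)-x=-u\sum_{j<8l}d_j\omega^j
+(N_{8l}-N_0)u-2i(\epsilon_{8l}-\epsilon_0).$$
Applying $*$, we get the lemma with
$E_l=(N_{8l}-N_0)u^*+2i(\epsilon_{8l}-\epsilon_0)$. Here
$|N_{8l}-N_0|\leq1$, since $2N+\delta$ is invariant.
\endproof

\subsection{Proof of Statements 1--5}

Now let $k=|x|$ be odd. By Lemma \ref{code}, there is a word $v=W_{k,j}$
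such that
$$v\,w_n=W_{k,j+n} \hskip 20 pt \hbox{for all } n.$$
When $n=8\cdot3^k$, the right side is $W_k^8v$. So $\rho(w_n)$ is the
identity, by Equation \ref{closed}. Lemma \ref{read} then gives
$\pi_m(\alpha_{3^k})=0$, which is Statement 1.

For any $n$ we have
$$\rho(w_n)(0)=L(v)^{-1}\big(\rho(W_{k,j+n})(0)-\rho(W_{k,j})(0)\big),$$
and $\rho(w_n)(q)-q$ differs from this by at most $2|q|$. Put
$$M_m=U_0\circ L(v)^{-1}; \hskip 30 pt t_0=j/(8\cdot3^k).$$
Lemmas \ref{read} and \ref{curve} give
\begin{equation}
\label{estimate}
s_m^{1-k}\pi_mA(t)=M_m\big(c_m(t_0+t)-c_m(t_0)\big)+O(s_m^{-k}).
\end{equation}
This holds first at the vertices $t=l/3^k$, and then for all $t\in[0,1]$
by the last claim of Lemma \ref{curve}.

We have $M_3=(\omega-1)\omega^\nu$ for some integer $\nu$. Since
$c(t+1/8)=g_1c(t)$, we may replace $t_0$ by $t_0+\nu/8$ and $M_m$ by
$M_m\circ L(W_1)^{-\nu}$ in Equation \ref{estimate}, for both values of
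$m$ at once. After this change, $M_3$ is the linear part of $J_3$. The map
$M_2$ is $1+i$ times a map of the form $i^jz$ or $i^j\bar z$. So $M_2$ is
the linear part of $F\circ J_2$, where $F$ is one of the eight symmetries
of the square of $I_2$. Equation \ref{estimate} becomes
\begin{equation}
\label{final}
\begin{aligned}
s_3^{1-k}\pi_3A(t)+\gamma_3(t_0)&=\gamma_3(t_0+t)+O(s_3^{-k}),\\
s_2^{1-k}\pi_2A(t)+F\gamma_2(t_0)&=F\gamma_2(t_0+t)+O(s_2^{-k}).
\end{aligned}
\end{equation}

Apply this to $x=x_n$, taking $F_n=F$, $\beta_{3,n}=\gamma_3(t_0)$ and
$\beta_{2,n}=F\gamma_2(t_0)$. As $t$ runs through $[0,1]$, the points
$\gamma_3(t_0+t)$ and $F\gamma_2(t_0+t)$ sweep out $I_3$ and $I_2$. This
proves Statements 2, 3 and 4. The pair
$(\gamma_3(t_0+t),\gamma_2(t_0+t))$ sweeps out the graph of $\phi$. This
proves Statement 5.
\endproof

\subsection{Proof of Statement 6}
\label{standard}

Let $y_k=(R_a\theta)^k(\sqrt2)$. We have $y_1=u/s$, and $(R_a\theta)^2$ is
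the homothety with center $u/2$ and ratio $s^{-2}$. Hence $\xi_k=y_k+u$
for odd $k$. For this point $\delta_0=N_0=1$ and $\epsilon_0=0$.

Now $T$ fixes $y_0$, and $y_{k+1}=T\theta y_k$. By Lemma \ref{renorm},
$y_k$ has period $3^k$, and its itinerary is $W_kW_k\cdots$ with the
prefix $v_k$ removed, where $v_0$ is empty and $v_{k+1}=\sigma(v_k)a$. So
$|\xi_k|=k$, by \S \ref{periods}. We have $v_1=a$ and
$v_{k+2}=\sigma^2(v_k)abaa$. Since $\sigma^2$ does not change linear
parts,
$$L(v_k)=L(a)\,L(abaa)^{(k-1)/2}.$$

For $m=3$ we have $L(abaa)=1$, so $M_3=(1-\bo)\omega=\omega-1$ and we can
take $\nu=0$. For $m=2$ we have $L(abaa)=\kappa$ and $U_0=-(1+i)$. So
$M_2(z)=(i-1)\bar z$ when $k\equiv1$, and $M_2(z)=(1-i)z$ when $k\equiv3$
mod $4$. This gives $F(z)=z$ and $F(z)=i\bar z$ respectively.

The word $v_k$ has length $(3^k-1)/2$, so $t_0\to1/16$. By Equation
\ref{image}, both $\gamma_3(t_0)$ and $F\gamma_2(t_0)$ tend to $0$, and we
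can omit them from Equation \ref{final} without affecting the limits. This
finishes the proof of the Main Theorem.
\endproof

\subsection{The Need for the Normalizations}
\label{needed}

Restrict to $k\equiv1$ mod $4$. Replacing $\xi_k$ by $\Phi^l(\xi_k)$
translates the closed polygon $\pi_3(A)$ by $-\pi_3(\alpha_l)$. If
$l/3^k\to1/2$, then dilating about the origin gives the limit
$I_3-\gamma_3(9/16)$, which is not $I_3$. Alternating between these points
and the standard ones, we get a sequence that is good in the sense of
[{\bf S2\/}], but for which dilations about the origin give no limit.

Replacing $\xi_k$ by $\xi_k+u$ changes $N_0$ from $1$ to $2$. The
itinerary and $M_3$ stay the same, but the orientation of $M_2$, and hence
of $F$, is reversed. Alternating between these two choices, we get a
sequence for which no single isometry $F$ works in Statement 5.

\section{References}

\setlength{\parindent}{0pt}
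\setlength{\parskip}{6pt}

[{\bf AKT\/}] R. Adler, B. Kitchens and C. Tresser, {\it Dynamics of
non-ergodic piecewise affine maps of the torus\/}, Ergodic Theory Dynam.
Systems {\bf 21\/}:959--999 (2001).

[{\bf BC\/}] N. Bedaride and J. Cassaigne, {\it Outer billiard outside
regular polygons\/}, J. London Math. Soc. (2) {\bf 84\/}:303--324 (2011).

[{\bf D\/}] F. M. Dekking, {\it Recurrent sets\/}, Adv. Math.
{\bf 44\/}:78--104 (1982).

[{\bf H\/}] G. H. Hughes, {\it Outer billiards, digital filters and kicked
Hamiltonians\/}, arXiv:1206.5223 (2012).

[{\bf KLV\/}] K. L. Kouptsov, J. H. Lowenstein and F. Vivaldi,
{\it Quadratic rational rotations of the torus and dual lattice maps\/},
Nonlinearity {\bf 15\/}:1795--1842 (2002).

[{\bf M\/}] J. Moser, {\it Is the solar system stable?\/}, Math.
Intelligencer {\bf 1\/}:65--71 (1978).

[{\bf N\/}] B. H. Neumann, {\it Sharing ham and eggs\/}, Iota, Manchester
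University (1959).

[{\bf R\/}] F. Rukhovich, {\it Outer billiards outside a regular octagon:
periodicity of almost all orbits and existence of an aperiodic orbit\/},
Doklady Math. {\bf 98\/}:334--337 (2018); arXiv:1712.01130.

[{\bf S1\/}] R. E. Schwartz, {\it Outer Billiards on Kites\/}, Annals of
Math. Studies {\bf 171\/}, Princeton University Press (2009).

[{\bf S2\/}] R. E. Schwartz, {\it Outer billiards, the arithmetic graph,
and the octagon\/}, arXiv:1006.2782 (2010).

[{\bf T\/}] S. Tabachnikov, {\it On the dual billiard problem\/}, Adv.
Math. {\bf 115\/}:221--249 (1995).

[{\bf Z\/}] H. Zantema, {\it Turtle graphics of morphic sequences\/},
Fractals {\bf 24\/} (2016).

\end{document}
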